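\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Alternating sums of $q$-Stirling numbers and\\ the homology of super coinvariant algebras}
\author{Claude}
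\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sagan and Swanson proved that an alternating sum of ordered $q$-Stirling numbers equals $1$ in types $A$ and $B$. This sum is the Euler characteristic of the first in a sequence of differentials $\de_1,\de_2,\ldots$ on the super coinvariant algebra. We study the homology of every $\de_m$, for every group $G(r,1,n)$. We show that it vanishes in homological degrees at least $m$, and we determine exactly which irreducible representations occur in each remaining degree. In type $A$ we find the graded multiplicities of all shapes with $m$ rows. For fixed $m$, these account for all but an exponentially small fraction of the homology. For $m\le3$ we find all graded multiplicities in types $A$ and $B$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix positive integers $n$ and $r$. For $k\ge0$ put
$$
[k]=1+q+\cdots+q^{k-1}\qquad\text{and}\qquad (q)_k=(1-q)(1-q^2)\cdots(1-q^k),
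$$
and let
$$
Q=q^r,\qquad \ep_m=r(m-1)+1\quad(m\ge1).
$$
The symbols $e_k$, $h_k$, and $s_\la$ denote elementary, complete homogeneous, and Schur symmetric functions. Let $G=G(r,1,n)$ be the group of $n\times n$ monomial matrices whose nonzero entries are $r$th roots of unity. The cases $r=1$ and $r=2$ are {\em type $A$} and {\em type $B$}.

\subsection{Alternating sums and their complexes}

\begin{defn}
The {\em ordered $q$-Stirling numbers} of $G$ are
$$
S_r^o[n,k]=[r][2r]\cdots[kr]\ h_{n-k}([r-1],[2r-1],\ldots,[(k+1)r-1]).
$$
\end{defn}

For $r=1,2$ these are the polynomials $S^o[n,k]$ and $S_B^o[n,k]$ of Sagan and Swanson~\cite{SS}, who proved in both cases that
\begin{equation}\label{SSid}
\sum_{k=0}^n(-q)^{n-k}S_r^o[n,k]=1.
\end{equation}

To describe the complex behind this identity, let $P=\C[x_1,\ldots,x_n]$ and adjoin anticommuting variables $\theta_1,\ldots,\theta_n$, on which $G$ acts as it does on the $x_i$. Put $y_i=x_i^r$ and
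$$
p_k=\sum_i y_i^k,\qquad \eta_k=\sum_i x_i^{r-1}y_i^{k-1}\theta_i.
$$

\begin{defn}
The {\em super coinvariant algebra} of $G$ is
$$
\SR=P[\theta_1,\ldots,\theta_n]/(p_k,\eta_k : k\ge1).
$$
We write $\SR^j$ for its part of $\theta$-degree $j$. So $R=\SR^0$ is the ordinary coinvariant algebra, of dimension $r^nn!$.
\end{defn}

The odd derivations
$$
\de_m=\sum_{i=1}^n x_i^{\ep_m}\frac{\partial}{\partial\theta_i}\qquad(m\ge1)
$$
are $P$-linear and $G$-equivariant. They anticommute and square to zero. Since $\de_m\eta_k=p_{k+m-1}$, they act on $\SR$.

\begin{defn}
Let $H_j^m$ be the homology of $(\SR,\de_m)$ at $\SR^j$, graded by $\deg x_i=1$ and $\deg\theta_i=\ep_m$.
\end{defn}

The adjoint of $\de_m$ is the $m$th generalized exterior derivative of Swanson and Wallach~\cite{SW}. Thus $H_j^m$ is also the cohomology of their (unaugmented) complex of harmonic forms. The left side of~\eqref{SSid} is the graded Euler characteristic for $m=1$.

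\subsection{Existing literature}

Swanson and Wallach~\cite{SW} showed that $H_0^1=\C$ and $H_j^1=0$ for $j\ge1$, and noted that the later complexes are typically not exact. Sagan and Swanson~\cite{SS} proved congruences for the corresponding alternating sums, and conjectured a signed palindromicity for $m=2$ in type $A$. Corteel and Lentfer~\cite{CL} proved that conjecture and evaluated the type $A$ Euler characteristic for every $m$. Theirs is the work closest to ours. We know of no earlier computation of the higher homology for $m\ge2$.

The algebra $\SR$ itself is now well understood. Its Hilbert series was found by Rhoades and Wilson~\cite{RW} in type $A$, by Bhattacharya~\cite{Bh} in type $B$, and by Bhattacharya and Rhoades~\cite{BR} for all $r$. The bases proposed in~\cite{SS} were established in~\cite{ACKMR,BR}. The bigraded character is due to Murai, Rhoades, and Wilson~\cite{MRW} in type $A$, and to Bhattacharya, Corteel, Jiang, Lentfer, and Rhoades~\cite{BCJLR} in general. Our argument recovers the Hilbert series and the character along the way, so we do not assume them.

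\subsection{Summary of results}

The irreducible $G$-modules $U_\la$ are indexed by tuples of partitions $\la=(\la^0,\ldots,\la^{r-1})$ of total size $n$. Write $X[\la]=\Hom_G(U_\la,X)$, and write $\ch X$ for the graded character of a graded module $X$. Let
$$
T_m=P/(x_1^{\ep_m},\ldots,x_n^{\ep_m}).
$$
We also regard $T_m$ as the span in $P$ of the monomials with all exponents less than $\ep_m$. We use the labeling of the $U_\la$ for which Schur--Weyl duality reads
\begin{equation}\label{SchurWeyl}
T_m[\la]=\mathbb{S}_{\la^0}\bigl(\C[y]/(y^m)\bigr)\otimes\bigotimes_{i=1}^{r-1}\mathbb{S}_{\la^i}\bigl(x^i\cdot\C[y]/(y^{m-1})\bigr),
\end{equation}
where $y=x^r$ and $\mathbb{S}$ denotes a Schur functor. With $\ell$ denoting the number of rows, put
\begin{align*}
\al(\la)&=\max\{\ell(\la^0)-1,\ \ell(\la^1),\ldots,\ell(\la^{r-1})\},\\
\be(\la)&=n-\max\{\la^0_1,\ \la^1_1-1,\ldots,\la^{r-1}_1-1\}.
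\end{align*}
Then $T_m[\la]\ne0$ exactly when $\al(\la)<m$. Our main result is the following.

\begin{thm}\label{main}
For all $r,n,m\ge1$ we have $H_j^m=0$ whenever $j\ge m$. More precisely, $U_\la$ occurs in $H_j^m$ if and only if
$$
\al(\la)<m\qquad\text{and}\qquad 0\le j\le\min\{m-1,\be(\la)\}.
$$
\end{thm}

The case $m=1$ gives~\eqref{SSid}. The proof, in Section~\ref{exact}, uses a filtration constructed in Section~\ref{filt}. We also evaluate every Euler characteristic in Theorem~\ref{euler}. In type $B$ the result is
$$
\sum_{k=0}^n(-q^{2m-1})^{n-k}S_B^o[n,k]=\sum_{i=1}^m q^{2(n+1)(m-i)}\frac{(q^2)_{m-1}}{(q^2)_{m-i}}\,[2i-1]^n.
$$

In Section~\ref{mult} we determine how large the homology is.
\begin{itemize}
\item In type $A$, a shape $\la$ with $m$ rows occurs in $H_j^m$ exactly $\binom{m-1}{j}K_{\la\mu}$ times. Here $K_{\la\mu}$ is a Kostka number, and $\mu$ divides $n$ into $m$ parts as evenly as possible. We also give the grading.
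\item For fixed $j<m$ and $n\to\infty$, in type $A$ we have
$$
\dim H_j^m\sim\binom{m-1}{j}\frac{m^{n+m/2}}{(2\pi n)^{(m-1)/2}}.
$$
For every $r$, the dimension has exact order $\ep_m^n\,n^{-(m-1)/2}$.
\item In types $A$ and $B$ with $m\le3$, we determine $H_j^m$ completely as a graded $G$-module.
\end{itemize}
We do not obtain all of the multiplicities for $m\ge4$. Section~\ref{comments} describes what remains open.

\section{An Eulerian filtration}\label{filt}

The goal of this section is a filtration of $\SR$ whose $d$th layer is free over the exterior algebra on $\de_1,\ldots,\de_d$. Each layer has a free submodule, and two upper bounds will show that these submodules exhaust $\SR$.

\subsection{Two upper bounds}

For $J\subseteq\{1,\ldots,n\}$, let $x_J$, $y_J$, and $\theta_J$ be the products of the variables indexed by $J$, and let $\Delta_J=\prod(y_j-y_i)$, the product being over $i<j$ in $J$. The first bound is a variant of the triangularity argument of Rhoades and Wilson~\cite{RW}.

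\begin{lem}\label{upper}
We have $\Hilb(\SR^{n-k};q)\le S_r^o[n,k]$ coefficientwise, where $q$ records $x$-degree.
\end{lem}
\begin{proof}
Let $\#J=n-k$. For $i\in J$ put
$$
\psi_i(z)=\prod_{l<i,\ l\notin J}(z-y_l),\qquad g_i=x_i^{r-1}\psi_i(y_i).
$$
The element $\sum_l x_l^{r-1}\psi_i(y_l)\theta_l$ is a $P$-linear combination of the $\eta$'s. Multiplying it by $\theta_{J-i}$ shows that, in $\SR$, the element $g_i\theta_J$ is a $P$-linear combination of the $\theta_{J-i+l}$ with $l>i$. Order the sets $J$ by their sums, breaking ties arbitrarily. This filters $\SR^{n-k}$ so that the layer for $J$ is a quotient of
$$
P/(p_1,\ldots,p_k,\ g_i : i\in J).
$$

At a common zero of the $g_i$, the coordinates $y_l$ take at most $k$ distinct nonzero values. If $p_1,\ldots,p_k$ also vanish, the Vandermonde determinant shows that they take none. So the displayed ring is an Artinian complete intersection, or is zero if some $g_i=1$. In either case its Hilbert series is $[r]\cdots[kr]\prod_{i\in J}[\deg g_i]$. Now $\deg g_i=r(\deg\psi_i+1)-1$. As $J$ varies, the numbers $\deg\psi_i$ run once through all multisets of size $n-k$ on $\{0,\ldots,k\}$. Summing gives the bound.
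\end{proof}

\begin{defn}
Let $I_d$ be the ideal of $R$ generated by the $x_J\Delta_J$ with $\#J=d$. Thus $R=I_0\supseteq I_1\supseteq\cdots\supseteq I_{n+1}=0$. Put $W_d=I_d/I_{d+1}$.
\end{defn}

\begin{lem}\label{span}
For $d\ge1$, the space $T_d\subseteq P$ spans $R/I_d$.
\end{lem}
\begin{proof}
We induct on $d$, for all $n$ and $r$ at once. The case $d=1$ holds because $I_1=(x_1,\ldots,x_n)$.

Let $d\ge2$. Take a nonempty set $K$ of indices, and write $p_k^K=\sum_{i\in K}y_i^k$. If $J\subseteq K$ and $\#J=d-1$, then
$$
\sum_{i\in K}\Delta_J\prod_{j\in J}(y_j-y_i)\equiv \#K\cdot y_J\Delta_J \pmod{p_1^K,p_2^K,\ldots},
$$
and each summand is $0$ or $\pm\Delta_{J+i}$. Combine this with the case $r=1$ of the induction hypothesis, applied to the variables $y_i$ for $i\in K$. We find that every $u\in\C[y_i:i\in K]$ can be written
$$
u=u_0+\sum_{J\subseteq K,\ \#J=d}u_J\Delta_J+\sum_{k\ge1}u_kp_k^K,
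$$
where $u_0,u_J,u_k\in\C[y_i:i\in K]$ and all exponents of $u_0$ are at most $d-2$.

A monomial of $P$ with support $K$ has the form $x^\gamma u$, where $u$ is as above, $x^\gamma$ has support $K$, and all $\gamma_i\le r$. Then $x^\gamma u_0\in T_d$ and $x^\gamma\Delta_J\in I_d$. In $R$ we have $p_k^K=-\sum_{i\notin K}y_i^k$, so the remaining terms are combinations of monomials with strictly larger support. Downward induction on $\#K$ finishes the proof.
\end{proof}

To convert this into a numerical bound, consider the ring $\cT=\bigoplus_{k\ge0}T_{k+1}s^k\subseteq P[s]$. For $r=1$ it was used by Braun and Olsen~\cite{BO} to study descents. It is a normal affine semigroup ring of dimension $n+1$, hence Cohen--Macaulay by Hochster's theorem~\cite[Theorem~6.3.5]{BH}.

It is also the section ring of $\mathcal{O}(r,\ldots,r)$ on $(\mathbb{P}^1)^n$. In homogeneous coordinates $(w_l:x_l)$, the $G$-invariant sections $e_i(y)s$ for $0\le i\le n$ are the coefficients of $\prod_l(w_l^r+x_l^rz)$. They have no common zero, so they form a regular sequence. Let $A_d$ be the part of $s$-degree $d$ in the quotient by this sequence. Then
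\begin{equation}\label{Ad}
\sum_{d\ge0}\ch(A_d)s^d=\prod_{i=0}^n(1-Q^is)\ \sum_{k\ge0}\ch(T_{k+1})s^k.
\end{equation}
Put $a_d=\dim A_d$. Since $\dim T_{k+1}=(rk+1)^n$, we have $a_d=0$ for $d>n$, and
\begin{equation}\label{worp}
(rk+1)^n=\sum_{d=0}^n a_d\binom{k+n-d}{n},\qquad \sum_d a_d=r^nn!=\dim R.
\end{equation}

If we factor out only $e_1(y)s,\ldots,e_n(y)s$, the part of $s$-degree $d-1$ has character $\sum_{i<d}\ch A_i$. By Lemma~\ref{span} it surjects onto $R/I_d$. This gives our second bound, valid for every graded multiplicity:
\begin{equation}\label{second}
\ch(R/I_d)\le\ch A_0+\cdots+\ch A_{d-1}.
\end{equation}

The two bounds are linked by the identity
\begin{equation}\label{link}
\sum_d 2^da_d=\sum_k S_r^o[n,k]\big|_{q=1}.
\end{equation}
To see it, substitute $k=-t-1$ in~\eqref{worp} to get
$$
(rt+r-1)^n=\sum_d a_d\binom{t+d}{n}=\sum_k\binom{t}{k}\sum_d a_d\binom{d}{n-k}.
$$
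Newton interpolation of $z^n$ at $r-1,2r-1,\ldots$ shows that the coefficient of $\binom tk$ on the left is $r^kk!\,h_{n-k}(r-1,\ldots,(k+1)r-1)$. Compare coefficients and sum over $k$.

\subsection{Free layers}

\begin{defn}
Let $F_d\subseteq\SR$ be the span of all elements $\de_{i_1}\cdots\de_{i_l}\omega$, where $l\ge0$ and $\omega$ has $\theta$-degree at least $d$. Put $L_d=F_d/F_{d+1}$.
\end{defn}

We have $F_0=\SR$ and $F_{n+1}=0$. Each $F_d$ is stable under $G$, $P$, and every $\de_m$. The layer $L_d$ lives in $\theta$-degrees $0,\ldots,d$.

\begin{thm}\label{free}
The layer $L_d$ is free over the exterior algebra $\Lambda_d$ on $\de_1,\ldots,\de_d$. We have $\ch W_d=\ch A_d$, and, with $z$ recording $\theta$-degree, the bigraded character of $L_d$ is
$$
\ch(W_d)\prod_{i=1}^d(1+zq^{-\ep_i}).
$$
Furthermore, equality holds in Lemma~\ref{upper}.
\end{thm}
\begin{proof}
If $\#J=l$, then $\de_{i_1}\cdots\de_{i_l}\theta_J$ is $x_J$ times an alternating polynomial in the $y_j$ for $j\in J$. So it is a multiple of $x_J\Delta_J$. Also $\de_1\cdots\de_l\theta_J=\pm x_J\Delta_J$. Therefore $F_d\cap R=I_d$, and $\de_1\cdots\de_d$ maps the part of $L_d$ of $\theta$-degree $d$ onto the part of $\theta$-degree $0$, which is $W_d$.

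Choose a graded $G$-stable complement $W_d'$ to the kernel of this map. The natural map $\Lambda_d\otimes W_d'\to L_d$ is injective on the socle $\de_1\cdots\de_d\otimes W_d'$. Every nonzero submodule meets the socle, so the map is injective. Using~\eqref{worp} and~\eqref{second}, we obtain
$$
\dim\SR\ \ge\ \sum_d2^d\dim W_d\ =\ \dim R+\sum_{d\ge1}2^{d-1}\dim I_d\ \ge\ \sum_d2^da_d.
$$
By~\eqref{link} and Lemma~\ref{upper}, the last sum is at least $\dim\SR$. So all the inequalities used are equalities. In particular $L_d\cong\Lambda_d\otimes W_d'$, and the assertions follow.
\end{proof}

\begin{exa}
In type $A$ with $n=3$, the spaces $W_0,W_1,W_2$ have the Eulerian dimensions $1,4,1$. The layers have dimensions $1,8,4$, for a total of $13$.
\end{exa}

\subsection{Constituents of the layers}

\begin{lem}\label{interval}
We have $W_d[\la]\ne0$ if and only if $\al(\la)\le d\le\be(\la)$. This interval is never empty.
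\end{lem}
\begin{proof}
By~\eqref{Ad} and Theorem~\ref{free},
$$
\dim T_{k+1}[\la]=\sum_{d=0}^n\dim W_d[\la]\binom{k+n-d}{n},
$$
and the binomial coefficients form a basis for the polynomials in $k$ of degree at most $n$. Label each cell of $\la^0$ by its content plus one, and each cell of the other $\la^i$ by its content. By~\eqref{SchurWeyl} and the hook-content formula, the left side is a positive constant times $\prod(k+c)$, the product being over all labels $c$. Note that $\al$ is the largest of $0$ and the numbers $1-c$, while $n-\be$ is the largest of $0$ and the numbers $c$.

We add cells one at a time, starting from the empty tuple with $\al=\be=0$. A cell added to a tuple of size $n$ has a label satisfying $-\al\le c\le n-\be+1$. The new interval $[\al',\be']$ is $[\al,\be+1]$, except that $\al'=\al+1$ if $c=-\al$, and $\be'=\be$ if $c=n-\be+1$. The two exceptions cannot occur together. Now
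$$
(k+c)\binom{k+n-d}{n}=(c+d)\binom{k+n+1-d}{n+1}+(n+1-c-d)\binom{k+n-d}{n+1}.
$$
Both coefficients are nonnegative for $\al\le d\le\be$. The first terms contribute positively exactly at the indices in $[\al',\be]$, and the second terms exactly at those in $[\al+1,\be']$. The union of these intervals is $[\al',\be']$.
\end{proof}

\section{Exactness and identities}\label{exact}

We now prove Theorem~\ref{main}. The vanishing and the Euler characteristics come directly from the filtration. For the nonvanishing, we identify the multiplicities with the Betti numbers of a module.

\subsection{Alternating sums}

\begin{prop}\label{vanish}
We have $H_j^m=0$ for $j\ge m$. For all $j$ and $\la$,
$$
\dim H_j^m[\la]\le2^{m-1}\dim T_m[\la].
$$
\end{prop}
\begin{proof}
If $d\ge m$, then $\de_m$ is exact on the free $\Lambda_d$-module $L_d$. So it is exact on $F_m$, and $H_j^m$ is the homology of $\SR/F_m$. This quotient lives in $\theta$-degrees less than $m$. Its multiplicities are at most $2^{m-1}$ times those of $R/I_m$, and Lemma~\ref{span} applies.
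\end{proof}

\begin{thm}\label{euler}
For all $r,n,m\ge1$,
\begin{equation}\label{chi}
\sum_{j=0}^{m-1}(-1)^j\ch H_j^m=\sum_{i=1}^m Q^{(n+1)(m-i)}\frac{(Q)_{m-1}}{(Q)_{m-i}}\ \ch T_i.
\end{equation}
In particular,
$$
\sum_{k=0}^n(-q^{\ep_m})^{n-k}S_r^o[n,k]=\sum_{i=1}^m Q^{(n+1)(m-i)}\frac{(Q)_{m-1}}{(Q)_{m-i}}\ [\ep_i]^n.
$$
\end{thm}
\begin{proof}
Set $z=-q^{\ep_m}$ in Theorem~\ref{free}. The Euler characteristic becomes
$$
\sum_d\ch(A_d)\prod_{i=1}^d(1-Q^{m-i})=(Q)_{m-1}\sum_{d<m}\frac{\ch A_d}{(Q)_{m-1-d}}.
$$
Recall Euler's identity $\sum_ks^k/(Q)_k=\prod_{i\ge0}(1-Q^is)^{-1}$. Together with~\eqref{Ad}, it shows that the last sum is the coefficient of $s^{m-1}$ in
$$
\prod_{i>n}(1-Q^is)^{-1}\sum_{k\ge0}\ch(T_{k+1})s^k.
$$
Expanding the product by Euler's identity again gives~\eqref{chi}. Taking graded dimensions gives the second formula.
\end{proof}

For $r=1$, the sum in the second formula was first evaluated in~\cite{CL}.

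\subsection{Nonvanishing}

Fix $m$. Let $B=\C[c_1,\ldots,c_{m-1}]$ with $\deg c_i=\ep_m-\ep_i$, and put $c_m=1$. In the manner of the Bernstein--Gelfand--Gelfand correspondence, we combine the differentials by setting
$$
\de=\sum_{i=1}^mc_i\de_i,\qquad f(x)=\sum_{i=1}^mc_ix^{\ep_i},\qquad N=(R\otimes B)/(f(x_1),\ldots,f(x_n)).
$$
Then $N$ is the zeroth homology of $(\SR\otimes B,\de)$.

We will use the following standard form of the acyclicity lemma~\cite[\S1.4]{BH}. Suppose that a complex of finite free $B$-modules lives in degrees $0,\ldots,d$, and that its fiber is exact at every point outside a closed set of codimension at least $d$. Then its higher homology vanishes, and its zeroth homology is supported on that set.

\begin{prop}\label{res}
The complex $(\SR\otimes B,\de)$ is a free resolution of $N$ over $B$. Hence
$$
H_j^m\cong\Tor_j^B(N,\C).
$$
The module $N$ has a decreasing $G$-stable filtration with layers $N_0,\ldots,N_{m-1}$, where $N_d$ is resolved by $L_d\otimes B$ and is supported on $c_1=\cdots=c_d=0$.
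\end{prop}
\begin{proof}
Consider the fiber of $L_d\otimes B$ at a point of $\C^{m-1}$, and let $b\le m$ be least with $c_b\ne0$. Give $x_i$ weight $1$ and $\theta_i$ weight $\ep_b$. Then $c_b\de_b$ preserves weight, and the other terms of $\de$ raise it. If $b\le d$, then $\de_b$ is exact on $L_d$, so filtering by weight shows that $\de$ is exact too.

It follows that $L_d\otimes B$ is exact when $d\ge m$. When $d<m$, its fibers are exact off the subspace $c_1=\cdots=c_d=0$, and the acyclicity lemma applies. The long exact sequences of the filtration $F_d\otimes B$ give the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\al(\la)\ge m$, then $H_j^m[\la]=0$ by Proposition~\ref{vanish}. Otherwise put $d=\min\{m-1,\be(\la)\}$. By Lemma~\ref{interval}, this is the largest index below $m$ with $W_d[\la]\ne0$.

Every nonzero layer of $N[\la]$ has a free resolution of length at most $d$, so the projective dimension of $N[\la]$ is at most $d$. Also $N_d[\la]$ is a submodule of $N[\la]$. It is nonzero, since its resolution gives
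\begin{equation}\label{Nd}
\Hilb N_d[\la]=\Hilb W_d[\la]\Big/\prod_{d<i<m}(1-Q^{m-i}).
\end{equation}
So $N[\la]$ has an associated prime of height at least $d$, which forces its projective dimension to be at least $d$. The minimal graded free resolution of $N[\la]$ therefore has nonzero terms exactly in degrees $0,\ldots,d$. The ranks of those terms are the numbers $\dim H_j^m[\la]$.
\end{proof}

\begin{cor}
We have $H_j^m\ne0$ if and only if $0\le j<m$ and $j$ is at most the rank of $G$, which is $n-1$ for $r=1$ and $n$ otherwise.
\end{cor}
\begin{proof}
The number $\be(\la)$ never exceeds the rank. Conversely, $\al=\be=j$ for $\la=(n-j,1^j)$ when $r=1$, and for $\la=((n-j),(1^j),\emptyset,\ldots,\emptyset)$ when $r\ge2$.
\end{proof}

\subsection{Koszul homology}

\begin{defn}
Let $\cK_j^m$ be the $j$th homology of the Koszul complex of $p_1,\ldots,p_{m-1}$ on the ring $T_m$.
\end{defn}

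\begin{prop}\label{compare}
There is a graded, $P$-linear, $G$-equivariant map $\cK_j^m\to H_j^m$ which is bijective for $j=0$ and surjective for $j=1$. If $\al(\la)\ge m-1$, then it induces an isomorphism $\cK_j^m[\la]\cong H_j^m[\la]$ for every $j$.
\end{prop}
\begin{proof}
The ring $M=(P\otimes B)/(f(x_1),\ldots,f(x_n))$ is finite and free over $B$, with fiber $T_m$ at the origin. For $k\ge m$ we have
$$
0=\sum_l x_l^{rk-\ep_m}f(x_l)=\sum_{i=1}^mc_i\,p_{k-m+i}
$$
in $M$. So every $p_k$ lies in $(p_1,\ldots,p_{m-1})M$. Thus the Koszul complex $C$ of $p_1,\ldots,p_{m-1}$ on $M$ has zeroth homology $N$.

Applying $-\otimes_B^{L}\C$ to $C\to N$ gives the map, by Proposition~\ref{res}. The cone of $C\to N$ has homology only in degrees at least $2$, and derived tensor product preserves this property. The claims for $j=0,1$ follow.

Now take a nonzero point of $\C^{m-1}$, and let $b<m$ be least with $c_b\ne0$. The fiber of $M$ at this point is a product of local algebras. The $p_k$ vanish simultaneously only at $x=0$, so only the factor at $x=0$ contributes Koszul homology. That factor is $T_b$, and $T_b[\la]=0$ if $\al(\la)\ge m-1$. For such $\la$, the fibers of $C[\la]$ are therefore exact away from the origin. By the acyclicity lemma, $C[\la]$ resolves $N[\la]$.
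\end{proof}

\section{Multiplicities}\label{mult}

We first compute $\cK_j^m$ in type $A$. From this we deduce the growth of $H_j^m$ in all types. We then treat $m\le3$.

\subsection{Type $A$}

In this subsection $r=1$. Write $n=\kappa m-k$ with $0\le k<m$, and put $n'=\kappa m$. Let $\mu=(\mu_1,\ldots,\mu_m)$ consist of $k$ parts equal to $\kappa-1$ followed by $m-k$ parts equal to $\kappa$. For $0\le j<m$ define the symmetric function
$$
\Phi_j=\sum_{\nu\vdash n'}\bigl\langle s_{(m-j,1^j)}(X^\kappa),s_\nu\bigr\rangle\ q^{\left(\binom{n'}2-\ct(\nu)\right)/\kappa}\ s_\nu\!\left[\frac{X}{1-q}\right].
$$
Here $X^\kappa$ means that each variable is raised to the power $\kappa$, the number $\ct(\nu)$ is the sum of the contents of $\nu$, and the square brackets denote plethysm.

We need a theorem of Etingof, Gorsky, and Losev. Let $P'=\C[x_1,\ldots,x_{n'}]$. Let $\phi(z)$ be the polynomial part of the expansion at infinity of $\prod_{i=1}^{n'}(z-x_i)^{1/\kappa}$, which is monic of degree $m$. Place the reflection representation $Z=\{v\in\C^{n'}:\sum v_i=0\}$ in degree $m$, and map it to $P'$ by $v\mapsto\sum v_i\phi(x_i)$.

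\begin{thm}[{\cite[Theorems 1.2 and 1.4, and \S6]{EGL}}]\label{EGL}
For $0\le j<m$, the $j$th homology of the Koszul complex $P'\otimes\bigwedge Z$ is a Cohen--Macaulay $P'$-module of dimension $m$. Its graded Frobenius characteristic is $\Phi_j$.
\end{thm}

In the language of~\cite{EGL}, for $\kappa\ge2$ the $\phi(x_i)$ span the singular copy of $Z$ in degree $m$ for the rational Cherednik algebra with parameter $1/\kappa$; see~\cite{CE}. The homology is the minimally supported simple module $L_{1/\kappa}(\kappa\cdot(m-j,1^j))$. That paper uses translation-invariant polynomials, and we have tensored with $\C[x_1+\cdots+x_{n'}]$. For $\kappa=1$ the differential is zero and the statement is immediate.

\begin{thm}\label{typeA}
As an $\fS_n$-module, $\cK_j^m$ is a sum of $\binom{m-1}{j}$ copies of the permutation module $\C[\fS_n/\fS_\mu]$. For $0\le j<m$, its graded Frobenius characteristic is
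\begin{equation}\label{frob}
q^{-\binom k2}(q)_k\,(q)_{m-k}\ e_k^\perp\Phi_j,
\end{equation}
where $e_k^\perp$ is adjoint to multiplication by $e_k$. Consequently, if $\la\vdash n$ has $m$ rows, then
$$
\dim H_j^m[\la]=\binom{m-1}{j}K_{\la\mu},
$$
and the graded multiplicity is the coefficient of $s_\la$ in~\eqref{frob}.
\end{thm}

For $j=0$ this is a degeneration of a permutation module of the kind studied by Garsia and Procesi~\cite{GP}. The proof shows that the higher homology also deforms flatly.

\begin{proof}
Let $D=\C[t_1,\ldots,t_m]^{\fS_m}$, let $g(z)=\prod_a(z-t_a)$, and let $V=D[x]/(g(x))$. In $D\otimes P'$ put
$$
\pi_l=\sum_{i=1}^{n'}x_i^l-\kappa\sum_{a=1}^mt_a^l.
$$
Let $C$ be the Koszul complex of $\pi_1,\ldots,\pi_{m-1}$ on $V^{\otimes n'}$, the tensor power being over $D$. We first show that the homology of $C$ is free over $D$.

The $g(x_i)$ form a regular sequence. So $C$ is quasi-isomorphic to the Koszul complex of $g(x_1),\ldots,g(x_{n'}),\pi_1,\ldots,\pi_{m-1}$ on $D\otimes P'$. Since $n'=\kappa m$,
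$$
\sum_ig(x_i)=\sum_ig(x_i)-\kappa\sum_ag(t_a)\ \in\ \pi_m+D\pi_{m-1}+\cdots+D\pi_1.
$$
We may therefore change generators, equivariantly, to $\pi_1,\ldots,\pi_m$ together with the elements $\sum v_ig(x_i)$ for $v\in Z$. The sequence $\pi_1,\ldots,\pi_m$ is regular with quotient $P'$. In this quotient $g$ becomes $\phi$, as one sees by comparing the logarithms of $z^{-m}g(z)$ and $\prod_i(1-x_i/z)^{1/\kappa}$ through order $z^{-m}$. Hence $H_j(C)$ is the module in Theorem~\ref{EGL}. It is finite over the polynomial ring $D$ and has depth $m$, so it is free over $D$.

Next we pass from $n'$ variables to $n$ by taking the part of $C$ that alternates in the last $k$ variables. Let $D'=\C[t_1,\ldots,t_m]^{\fS_k\times\fS_{m-k}}$. The rule
$$
u\longmapsto u(t_1,\ldots,t_k)\Big/\prod_{a<b\le k}(t_b-t_a)
$$
maps the alternating part of $V^{\otimes k}$ to $D'$. It is onto, because symmetric polynomials in $t_1,\ldots,t_k$ generate $D'$ over $D$. Both sides are free over $D$ of rank $\binom mk$, so it is an isomorphism, lowering degrees by $\binom k2$. Up to this shift, the alternating part of $C$ is the Koszul complex $C'$ of the elements
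$$
p_l-\sum_a\mu_at_a^l\qquad(1\le l<m)
$$
on $V^{\otimes n}\otimes_DD'$.

The homology of $C'$ is a graded summand of that of $C$, so it is free over $D$. It is thus a maximal Cohen--Macaulay module over the polynomial ring $D'$, and so is free over $D'$. A bounded complex of free modules with free homology splits. Therefore all fibers of $C'$ have isomorphic homology as $\fS_n$-modules.

The fiber at $t=0$ has homology $\cK_j^m$. Dividing the character $q^{-\binom k2}e_k^\perp\Phi_j$ of $H_j(C')$ by the Hilbert series of $D'$ gives~\eqref{frob}.

At a point where the $t_a$ are distinct, $V^{\otimes n}$ becomes the ring of functions on words of length $n$ in the letters $t_a$. At a word of content $\nu$, our elements take the values $\sum_a(\nu_a-\mu_a)t_a^l$. This sum also vanishes for $l=0$, so the values are all zero exactly when $\nu=\mu$. The homology of this fiber is therefore $\C[\fS_n/\fS_\mu]\otimes\bigwedge^j\C^{m-1}$. The statements about $H_j^m$ now follow from Proposition~\ref{compare}.
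\end{proof}

\subsection{Asymptotics}

\begin{thm}\label{growth}
Fix $r$, $m\ge2$, and $0\le j<m$, and let $n\to\infty$.
\begin{enumerate}
\item[(a)] In type $A$, with $\mu$ as above and a constant $e$ depending only on $m$,
$$
\dim H_j^m=\binom{m-1}{j}\binom{n}{\mu_1,\ldots,\mu_m}+O\bigl(n^e(m-1)^n\bigr).
$$
\item[(b)] For every $r$, $\dim H_j^m$ lies between two positive constant multiples of $\ep_m^n\,n^{-(m-1)/2}$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{compare}, the modules $H_j^m$ and $\cK_j^m$ differ only in irreducibles that occur in $T_{m-1}$. The dimensions of those irreducibles sum to at most $\ep_{m-1}^n$. In both modules the multiplicity of $U_\la$ is at most $2^{m-1}\dim T_m[\la]$, which is bounded by a polynomial in $n$ by~\eqref{SchurWeyl}. So
$$
\dim H_j^m=\dim\cK_j^m+O(n^e\ep_{m-1}^n),
$$
where $e$ depends on $r$ and $m$. With Theorem~\ref{typeA}, this proves (a). It also reduces (b) to the same estimate for $\cK_j^m$.

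For the upper bound, write $\C[x]/(x^{\ep_m})=\C[y]/(y^m)\oplus Y$ as a $\C[y]$-module. Over $\C[p_1,\ldots,p_{m-1}]$, the ring $T_m$ is then the direct sum over $a$ of $\binom na$ copies of $(\C[y]/(y^m))^{\otimes a}\otimes Y^{\otimes(n-a)}$. Filter the second factor by degree and apply Theorem~\ref{typeA} to the first. By Stirling's formula, $\dim\cK_j^m$ is at most a constant times
$$
\sum_{a=0}^n\binom na(\ep_m-m)^{n-a}m^a(a+1)^{-(m-1)/2}.
$$
This is $O(\ep_m^n\,n^{-(m-1)/2})$, because the terms with $a<mn/(2\ep_m)$ contribute an exponentially small fraction of $\ep_m^n$.

For the lower bound, put $\nu_1=\cdots=\nu_{m-1}=\lfloor rn/\ep_m\rfloor$ and $\nu_0=n-(m-1)\nu_1$. Deform $x_i^{\ep_m}$ to $x_i\prod_{a=1}^{m-1}(y_i-t_a)$, and deform $p_l$ to $p_l-\sum_{a\ge1}\nu_at_a^l$. For distinct nonzero $t_a$, the deformed ring is reduced. The common zeros of the deformed $p_l$ are the points at which exactly $\nu_a$ of the $y_i$ equal $t_a$, for each $a\ge1$. Dimensions of homology can only increase on specializing to $t=0$, so
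$$
\dim\cK_j^m\ge\binom{m-1}{j}\binom{n}{\nu_0,\ldots,\nu_{m-1}}r^{n-\nu_0}.
$$
Stirling's formula completes the proof.
\end{proof}

\subsection{The second and third differentials}

By Theorem~\ref{main}, the trivial representation occurs only in $H_0^m$, where it is spanned by $1$. For $m=2$ the other constituents are easily described.

\begin{thm}\label{m2}
Let $r\ge1$ and $\al(\la)=1$. Then $H_0^2[\la]$ and $H_1^2[\la]$ are one-dimensional. They lie in degrees $e$ and $e+r(\la^0_1-\la^0_2+1)$, respectively, where $e=r\la^0_2+\sum_ii|\la^i|$.
\end{thm}
\begin{proof}
By~\eqref{SchurWeyl}, $T_2[\la]$ is an irreducible $\mathfrak{sl}_2$-module of dimension $\la^0_1-\la^0_2+1$ and lowest degree $e$. The element $p_1$ acts as the raising operator. Apply Proposition~\ref{compare}.
\end{proof}

In type $A$ the two degrees sum to $n+1$. So the palindromicity conjectured in~\cite{SS} and proved in~\cite{CL} holds for each irreducible separately, and its two halves are the two homology groups.

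\begin{thm}\label{m3}
In types $A$ and $B$, every degree occurring in $H_j^3[\la]$ is smaller than every degree occurring in $H_{j+1}^3[\la]$. Hence the series $(-1)^j\Hilb H_j^3[\la]$ are the successive maximal runs of nonzero terms of constant sign in the $\la$-component of~\eqref{chi}.
\end{thm}
\begin{proof}
We may assume that $\al(\la)$ is $1$ or $2$. Write $\la=(\gamma,\nu)$, with $\nu$ empty in type $A$, and put
$$
a=\gamma_1-\gamma_2+1,\quad b=\gamma_2-\gamma_3+1,\quad c=\nu_1-\nu_2+1,\quad \sigma=a+b+c-3.
$$
The space $L=T_3[\la]$ is an irreducible module for $\mathfrak{gl}_3\oplus\mathfrak{sl}_2$. Let $E_{ij}$ be the matrix unit sending $y^j$ to $y^i$, for $0\le i,j\le2$. Let $E^+$ send $x$ to $xy$, and let $E^-$ do the reverse. Then
$$
p_1=E_{10}+E_{21}+E^+,\qquad p_2=E_{20}=[E_{21},E_{10}].
$$
Let $v$ span the lowest degree of $L$. We measure degrees from that of $v$, in units of $r$.

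We first compute $\cK_j^3[\la]$. Put $X=\C[u,w,z]/(u^a,w^b,z^c)$. Over the nilpotent Lie algebra generated by $E_{10},E_{21},E^+$, the module $L$ has generator $v$ and defining relations $E_{10}^av=E_{21}^bv=(E^+)^cv=0$. So $L/p_2L\cong X$. Applying this to $L^*$ and dualizing gives $\ker p_2\cong X$, where now
$$
u=E_{21},\qquad w=E_{10},\qquad z=E^+.
$$
The top degree of $L$ is $\sigma+a+b-2$, so $\ker p_2$ is generated in degree $a+b-2$. On both copies of $X$, the element $p_1$ acts as $u+w+z$.

Let $\Pi(Q)$ be the Hilbert series of
$$
\overline X=X/(u+w+z)=\C[w,z]/(w^b,z^c,(w+z)^a).
$$
Put $\pi=\deg\Pi$ and $\Pi^*=Q^{\sigma+1}\Pi(1/Q)$. Viewing $X$ as a tensor product of $\mathfrak{sl}_2$-modules gives $\pi\le\sigma/2$. Eliminating $z$ or $w$ gives $\pi\le a+b-2$ and $\pi\le a+c-2$. Taking homology first for $p_2$ and then for $p_1$, we find that $\cK_0^3[\la]$, $\cK_1^3[\la]$, $\cK_2^3[\la]$ have Hilbert series
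$$
\Pi,\qquad \Pi^*+Q^{a+b}\Pi,\qquad Q^{a+b}\Pi^*.
$$
If $\xi_1,\xi_2$ are the Koszul generators, the term $Q^{a+b}\Pi$ is the subspace $(\ker p_2/p_1\ker p_2)\,\xi_2\cong\overline X$. By the bounds on $\pi$, the three series occupy disjoint increasing ranges of degrees. Proposition~\ref{compare} now settles the case $\al(\la)=2$.

Suppose that $\al(\la)=1$, so $\gamma_3=\nu_2=0$. Put $\tau=b+c-2$, so that $n=a+b+\tau-2$. The top degree of $\cK_1^3[\la]$ is
$$
t=\max\{a+\tau,\ a+b+\pi\}.
$$
Since $H_0^3=\cK_0^3$ and $H_1^3$ is a quotient of $\cK_1^3$, it suffices to show that $H_2^3[\la]$ vanishes in degrees at most $t$. Let $Y$ be the kernel of $\cK_1^3[\la]\to H_1^3[\la]$. The $i=3$ term of~\eqref{chi} is the Euler characteristic of the Koszul complex. Subtracting it gives
$$
\Hilb H_2^3[\la]+\Hilb Y=\Hilb\cK_2^3[\la]+Q^{n+1}(1+Q)(1-Q^a).
$$
So we need only show that $Y$ is nonzero in each of the degrees $n+1$ and $n+2$ that is at most $t$.

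The elements $e_n(y)\xi_2$ and $e_n(y)\xi_1-e_{n-1}(y)\xi_2$ are $G$-invariant cycles. Their images in $H_1^3$ vanish by Theorem~\ref{main}. Put $\zeta=e_n(y)v$. By $P$-linearity, $Y$ contains the classes of
$$
\zeta\xi_2\qquad\text{and}\qquad \zeta\xi_1-e_{n-1}(y)v\,\xi_2,
$$
which have degrees $n+2$ and $n+1$. The vector $\zeta$ is nonzero of weight $(0,\gamma_1,\gamma_2;\,0,\nu_1)$, and it is killed by $E_{10}$, $E_{20}$, $E_{12}$, and $E^+$. It has degree $\tau$ in $\ker p_2\cong X$, so we may normalize $\zeta=w^{b-1}z^{c-1}$. Also
$$
e_{n-1}(y)v=(E_{01}+E_{12}+E^-)\zeta=(E_{01}+E^-)\zeta.
$$

If $n+2\le t$, then $\tau\le\pi$. So $\overline X$ is nonzero in degree $\tau$, where it is spanned by $\zeta$. Thus the first class is nonzero.

Now suppose that $n+1\le t$. If $b=1$, the weight of $\zeta$ shows that $\zeta\notin p_2L$, so the second class is nonzero. If $b\ge2$, then $\tau-1\le\pi$. Put $\omega=E_{02}\zeta/(b-1)$. Then $p_2\omega=\zeta$ and $E_{10}\omega=E^+\omega=0$. Adding the boundary of $\omega\xi_1\xi_2$ turns the second class into $\rho\,\xi_2$, where
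$$
\rho=E_{21}\omega-(E_{01}+E^-)\zeta\in\ker p_2.
$$
The commutation relations give $w\rho=-(1+\gamma_1)\zeta$ and $z\rho=-\nu_1\zeta$. No nonzero element of $X$ of degree $\tau-1$ is killed by both $w$ and $z$. Therefore
$$
-\rho=(a+b-1)\,w^{b-2}z^{c-1}+(c-1)\,w^{b-1}z^{c-2},
$$
with the last term absent when $c=1$.

If $\tau-1<a$, this is nonzero in $\overline X$. Otherwise the bounds on $\pi$ force $\tau-1=a$ and $c\ge2$. The only relation between the two monomials in $\overline X$ is then $(w+z)^a$, which is proportional to $(b-1)w^{b-2}z^{c-1}+(c-1)w^{b-1}z^{c-2}$. Since $a\ge1$, the element $\rho$ is not a multiple of it. So the second class is nonzero in every case.
\end{proof}

\begin{exa}
In type $A$ with $n=5$, the shape $(3,2)$ contributes
$$
(q^2+q^3)-(q^5+q^6+q^7)+q^9
$$
to~\eqref{chi} for $m=3$. Summing the runs over all shapes, the groups $H_0^3$, $H_1^3$, $H_2^3$ have Hilbert series
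$$
1+4q+9q^2+11q^3+5q^4,\qquad 9q^5+20q^6+16q^7,\qquad 10q^9+6q^{10}.
$$
\end{exa}

\section{Comments and open questions}\label{comments}

We close with two examples showing the limits of the results in Section~\ref{mult}, and with the problems that remain.

\subsection{Cancellation}

Theorem~\ref{m3} does not extend to $m=4$. For the type $A$ shape $(5,5,1,1)$, Theorem~\ref{typeA} gives multiplicities $3,9,9,3$, which total $24$. Up to a power of $q$, the Euler characteristic is
$$
(1+q^2+q^4)(1-q^5)(1-q^6)(1-q^7).
$$
The absolute values of its coefficients total only $22$. So part of the homology is invisible even in the equivariant Euler characteristic.

\subsection{Shapes with fewer rows}

For $m\ge4$ in type $A$, we have not found the multiplicities of shapes with fewer than $m$ rows. They can be smaller than $\binom{m-1}{j}K_{\la\mu}$, as the trivial representation shows. They can also be larger. Take $m=4$ and $\la=(3,3,3)$, so that $K_{\la\mu}=1$. By~\eqref{Ad} and~\eqref{Nd},
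$$
\Hilb N_3[\la]=q^{11}(1+2q+2q^2+2q^3+2q^4+q^5).
$$
The ring $B$ has only one generator of degree $1$, so $N_3[\la]$ has socle in both degrees $15$ and $16$. Since $\Tor_3^B(N[\la],\C)$ is a shift of the socle of $N[\la]$, we get $\dim H_3^4[\la]\ge2$. Is there a rule that covers all shapes?

\subsection{Type $B$}

In type $B$ with $m\ge4$, we know the irreducible constituents of $H_j^m$ and its order of growth, but not the multiplicities. By Proposition~\ref{compare}, the dominant ones are given by the Koszul homology of $p_1,\ldots,p_{m-1}$ on a tensor product of a $\mathfrak{gl}_m$-module and a $\mathfrak{gl}_{m-1}$-module. Is there an analogue of Theorem~\ref{typeA} for these products?

\end{document}
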